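# THE HOMFLY POLYNOMIAL OF A FIBERED KNOT FROM ITS COLORED KAUFFMAN POLYNOMIALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The colored HOMFLY polynomials of every fibered knot are shown to be determined by its colored Kauffman polynomials, through an explicit limit formula. The formula is a case of a theorem for an arbitrary simple gauge group: the quantum invariants of a fibered knot determine those associated with every Levi subgroup.

## 1. Introduction

Chern–Simons theory [1] assigns an invariant to a knot for each simple gauge group and each of its representations. The unitary groups give the HOMFLY polynomial $P$, and the orthogonal groups give the Kauffman polynomial $Y$ in its Dubrovnik form. Using knot operators, Labastida and Pérez [2] found that for torus knots the second determines the first:

$$
P(a,z)=\tfrac12\big(Y(a,z)+Y(a,-z)\big)+\frac{z}{2(a-a^{-1})}\big(Y(a,z)-Y(a,-z)\big).\tag{1.1}
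$$

They took this as evidence that the Kauffman polynomial is the more fundamental one. They asked for similar formulas for other classes of knots, possibly organized by genus, and for the connection with Jaeger's expansion of $Y$ in terms of $P$.

Formula (1.1) holds for some hyperbolic families [3], but it fails for the figure-eight knot. There are also knots with equal $Y$ and different $P$ [4], so a general answer has to involve colors. The congruences modulo two of Rudolph and Morton–Ryder [5] and the integrality structure proposed by Mariño [6] relate the two colored theories. They do not give a formula for $P$ in terms of Kauffman invariants.

In this paper we obtain such a formula for all fibered knots and all colors. Put $q=e^h$. Call a sequence $f_0,f_1,\ldots$ in $\mathbb C[[h]]$ *regular* if

$$
f_k=\sum_{j\ge0}h^j\,r_j(q^{-2k})\qquad\text{for all }k,\tag{1.2}
$$

where the $r_j(x)$ are rational functions with no pole at $x=0$ or $x=1$. The sequence determines the $r_j$. Indeed, if $r_j(e^{-2v})=\sum_m r_{jm}v^m$, then the coefficient of $h^N$ in $f_k$ is the polynomial $\sum_{m\le N}r_{N-m,m}k^m$. We may therefore define

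$$
\operatorname{Lim}f_k=\sum_{j\geq 0}h^jr_j(0).
$$

Let $P_\nu(K;a,q)$ and $Y_\lambda(K;a,q)$ be the colored HOMFLY and Kauffman polynomials, in zero framing and equal to one on the unknot. Let $(k^n)$ be the rectangle with $n$ rows of length $k$. Our main result is that, for every fibered knot $K$ of genus $g$ and every partition $\nu$ with at most $n$ rows,

$$
P_\nu(K;q^n,q)=q^{2gn|\nu|}\;\operatorname{Lim}\ \frac{Y_{(k^n)+\nu}(K;q^{2n},q)}{Y_{(k^n)}(K;q^{2n},q)}.\tag{1.3}
$$

In particular, two fibered knots with the same colored Kauffman polynomials have the same colored HOMFLY polynomials. We prove a formula of the same kind for every simple Lie algebra and every Levi subalgebra. The proof also identifies Jaeger's expansion, performed on the fiber, as a large color limit.

Expansions of the form (1.2) come from the Melvin–Morton–Rozansky expansion, whose rationality is known for all knots [7]. We do not use that result. The closest earlier work concerns $sl(2)$, where the only proper Levi subalgebra is abelian. There the extreme coefficient for a fibered knot is a monomial determined by the Hopf invariant. This was proved at roots of unity in [8], and for the Gukov–Manolescu series of certain classes of fibered knots in [9,10]. The new point here is that along a wall of the Weyl chamber the limit is a full non-abelian quantum invariant.

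Three tools are taken from earlier work. They are the stated skein algebra of a surface [11], a cyclic identity of the type found in [12], and the state sums of Jaeger and Turaev [13,14]. For these state sums as restriction to a Levi subgroup see [15], and for a geometric version see [16].

In sect. 2 we introduce operators supported near the fiber and two kinds of expectation values. In sect. 3 we prove that one kind is the limit of the other. In sect. 4 we deduce (1.3) and its consequences. Sect. 5 contains final remarks, and the conventions are collected in an appendix.

## 2. Operators on the fiber for an arbitrary simple gauge group

Let $\mathfrak g$ be a simple Lie algebra, $G$ its simply connected group, and $\mathcal C$ the ribbon category of $U_h(\mathfrak g)$. Fix a nonzero dominant integral weight $\omega$. Let $\mathfrak l$ be the Levi subalgebra whose roots are those orthogonal to $\omega$. The *degree* of a weight is $\deg\mu=(\omega,\mu)$.

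Let $K\subset S^3$ be an oriented fibered knot of genus $g$. Remove a small ball $B$ centered on $K$ that meets each page in a half disc, and draw $S^3\setminus B$ as a box. The knot enters at the south pole of $\partial B$, at the bottom of the box. It leaves at the north pole, at the top.

Let $\Sigma$ be what remains of one page, and let $\sigma=\Sigma\cap\partial B$, an arc joining the poles. Near $\partial B$ we draw $\Sigma$ in the plane of the paper, to the right of $K$. We identify $\Sigma\times[0,1]$ with a union of nearby pages, pushed slightly off $K$, with the upper side facing the reader.

Moving through the pages, starting towards the reader, returns us to $\Sigma$ from below. The return map is the monodromy $\phi$, which we take to be the identity near $\partial\Sigma$. If $M$ is the matrix of $\phi$ on $H_1(\Sigma)$, the Alexander polynomial satisfies

$$
\Delta(x)=\det(1-xM)=\det(x-M),\qquad \Delta(0)=1,\qquad\Delta(1)=\pm1.\tag{2.1}
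$$

### 2.1. Stated graphs

Let $T$ be a $\mathcal C$-colored ribbon graph in $\Sigma\times[0,1]$ with its ends on $\sigma\times\{1/2\}$. Let $W_T$ be the tensor product of the colors at the ends, ordered from north to south, with duals at incoming ends. A *state* is a linear form $\xi$ on $W_T$.

Let $\mathcal A$ be the $\mathbb C[[h]]$-module spanned by the pairs $(T,\xi)$, modulo:

- linearity in $\xi$, isotopy, and the local Reshetikhin–Turaev relations;
- the relation $(\varphi\circ T,\xi)=(T,\xi\circ\varphi)$, for a morphism $\varphi$ placed in a collar of $\sigma$.

The product $(T,\xi)(T',\xi')$ is formed by placing $T$ above $T'$, with the ends of $T$ north of those of $T'$, and using the state $\xi\otimes\xi'$. We say that $(T,\xi)$ has *weight* $\mu$ if $\xi$ vanishes on all weight spaces except that of weight $\mu$. This grades $\mathcal A$, and $\phi$ acts on $\mathcal A$ by a graded automorphism.

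Let $\gamma$ be an arc with both ends on $\sigma$, running from its southern to its northern end. Color it by an irreducible module $W$ with weight basis $w_i$. We write $\gamma^W_{ij}$ for this arc with the state $w_i^*\otimes w_j$ on $W\otimes W^*$. Let $\mathcal O$ be the algebra of regular functions on $\operatorname{Hom}(\pi_1\Sigma,G)\cong G^{2g}$.

**Proposition 2.1.** *There is a surjective algebra homomorphism $\mathcal O\to\mathcal A/h\mathcal A$ which sends the matrix coefficients of the holonomy along $\gamma$ to the $\gamma^W_{ij}$. It respects weights and the action of $\phi$.*

**Proof.** Modulo $h$, the category $\mathcal C$ is the symmetric category of representations of $G$. Crossings and framings therefore do not matter, and $\mathcal A/h\mathcal A$ is commutative.

Choose arcs $\gamma_1,\dots,\gamma_{2g}$ representing free generators of $\pi_1\Sigma$. Parallel copies of an arc correspond to tensor products of colors, and morphisms can be slid into the states. Hence each $\gamma_s$ defines an algebra homomorphism from $\mathcal O(G)=\bigoplus_W W^*\otimes W$. Together they define the required map.

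Any coupon can be moved to $\sigma$ and absorbed into the state. Any edge can be pushed to $\sigma$ and cut there by absorbing an evaluation. Thus the arc of a product of loops is the matrix product of their arcs, and every graph is a combination of products of the $(\gamma_s)^W_{ij}$. This gives surjectivity and the compatibility with $\phi$. ∎

Let $\mathcal I$ be the two-sided ideal generated by $h$ and all the $(\gamma_s)^W_{ij}-\delta_{ij}$. Put $\mathcal I^p=\mathcal A$ for $p\le0$. Proposition 2.1 and the Leibniz rule give

$$
\mathcal A=\mathbb C\cdot1+\mathcal I,\qquad[\mathcal A,\mathcal I^{p}]\subset h\,\mathcal I^{p-1}.\tag{2.2}
$$

The cotangent space of $G^{2g}$ at the trivial representation is $H_1(\Sigma)\otimes\mathfrak g^*$, and $\phi$ acts on it by $M\otimes1$. Hence $\mathcal I$ is spanned over $\mathbb C$, modulo $\mathcal I^2+h\mathcal A$, by finitely many families $y_1,\dots,y_{2g}$. The members of one family have a common weight, which is a root or zero, and

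$$
\phi(y_s)\equiv\sum_tM_{ts}\,y_t\pmod{\mathcal I^2+h\mathcal A}.\tag{2.3}
$$

### 2.2. Expectation values

Color $K$, with zero framing, by the irreducible module $V=V_\lambda$. Sliding the ends of $T$ to the top of the box, the tangle $K\cup T$ gives a morphism $\Phi_T:V\to V\otimes W_T$. Let $v$ be a highest weight vector and $v^*$ the dual form. Define

$$
\Psi_\lambda(T,\xi)=(v^*\otimes\xi)\,\Phi_T(v).
$$

This is a $\mathbb C[[h]]$-linear form on $\mathcal A$. Its value on $1$ is the normalized invariant $J^{\mathfrak g}_\lambda(K)$, which is congruent to $1$ modulo $h$.

Let $\ell$ be the arc parallel to $\partial\Sigma\setminus\sigma$, oriented like $K$ and framed by the page. Color it by $V_\nu$, and give it the state $w^*\otimes w$, where $w$ is a highest weight vector. Call the resulting element $\ell_\nu$. The tangle $K\cup\ell$ is the zero-framed double of the long knot, and $v\otimes w$ generates the summand $V_{\lambda+\nu}$. Therefore

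$$
\Psi_\lambda(\ell_\nu)=J^{\mathfrak g}_{\lambda+\nu}(K).\tag{2.4}
$$

**Proposition 2.2.** *If $f\in\mathcal A$ has weight $\mu$ and $f'\in\mathcal A$ is arbitrary, then*

$$
\Psi_\lambda(ff')=q^{2(\lambda+\rho,\mu)}\,\Psi_\lambda\big(f'\,\phi(f)\big).\tag{2.5}
$$

**Proof.** Let $f$ and $f'$ be carried by graphs $T$ and $T'$, and put $W=W_T$ and $W'=W_{T'}$. Move $T$ once through all the pages, keeping $K$ and $T'$ fixed. It returns below $T'$ as $\phi(T)$. Then slide its ends southwards, beneath $T'$. The result is $T'\phi(T)$.

During this motion the ends of $T$ travel on $\partial B$. Up to homotopy, they pass in front of the north pole, descend the left side of the box, and pass behind the south pole. They then rise on the right side and stop south of the ends of $T'$. The page framing and the blackboard framing differ by a half turn at each pole. These two half turns are opposite, so no twist is acquired.

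Write $\Phi=\Phi_{TT'}$ and $\Phi'=\Phi_{T'\phi(T)}$. Reversing the motion gives

$$
\Phi=(c_{W,V}\otimes1_{W'})\circ(1_W\otimes\Theta)\circ(\mathrm{coev}_W\otimes1_V),
$$

where

$$
\Theta=(1_{V\otimes W'}\otimes\widetilde{\mathrm{ev}}_W)\circ(\Phi'\otimes1_{W^*})\circ c_{V,W^*}^{-1}.
$$

Apply this to $v$ and pair with $v^*$. Consider the component of weight $\mu$ in $W$, and use the form (A.1) of the $R$-matrix.

- In $c^{-1}_{V,W^*}$ the raising operators act on $v$ and annihilate it. Only the factor $q^{(\lambda,\mu)}$ remains.
- In $c_{W,V}$ the lowering operators act on $V$, and $v^*$ annihilates their images. Again only $q^{(\lambda,\mu)}$ remains.
- The map $\widetilde{\mathrm{ev}}_W$ contributes $q^{2(\rho,\mu)}$.

The product of these three factors gives (2.5). ∎

The definitions of $\mathcal A$ and $\Psi_\lambda$, and the proof of Proposition 2.2, apply equally to $\mathfrak l$. We denote the corresponding objects by $\mathcal A_{\mathfrak l}$ and $\Psi^{\mathfrak l}_\lambda$.

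### 2.3. Restriction to the Levi subalgebra

Consider nowhere vanishing vector fields on $\Sigma$ that point outwards along $\sigma$. Their homotopy classes form a torsor over $H^1(\Sigma;\mathbb Z)$, on which $\phi$ acts affinely. By (2.1), $1-M$ is invertible over $\mathbb Z$, so exactly one class is fixed by $\phi$. Choose a vector field $u$ in that class.

Draw a generic diagram of $T$ on $\Sigma$, with its coupons aligned with $u$. Regard $u$ as the upward direction at every point, and make three changes.

1. Replace each crossing by a coupon containing the corresponding $c^{\pm1}$ of $\mathcal C$.
2. Replace each maximum or minimum by a coupon containing the corresponding evaluation or coevaluation of $\mathcal C$.
3. Orient all edges along $u$, dualizing colors where necessary, and restrict all modules to $U_h(\mathfrak l)$.

Every coupon is $U_h(\mathfrak l)$-linear, so we obtain a ribbon graph for $\mathfrak l$. Keeping the state, we call it $\operatorname{res}(T,\xi)$.

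**Proposition 2.3.** *This rule defines a weight-preserving linear map $\operatorname{res}:\mathcal A\to\mathcal A_{\mathfrak l}$, and $\operatorname{res}\circ\,\phi=\phi\circ\operatorname{res}$.*

**Proof.** Take a small disc with coordinates in which $u$ points upwards. Inside it, the original and the restricted graphs evaluate to the same linear map, because both are the same composition of the same elementary maps.

The isotopy moves and the other defining relations of $\mathcal A$ can all be supported in such discs. Hence $\operatorname{res}$ is well defined. A generic homotopy of $u$ changes the extrema by the same local moves as an isotopy does, so $\operatorname{res}$ depends only on the class of $u$. The construction is natural under diffeomorphisms, and this class is fixed by $\phi$. ∎

Define

$$
\Psi_\infty=\Psi^{\mathfrak l}_0\circ\operatorname{res}.
$$

Thus $K$ is erased, and the restricted graph is evaluated in $S^3\setminus B$ with gauge algebra $\mathfrak l$. Clearly $\Psi_\infty(1)=1$.

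**Proposition 2.4.** *Let $f$ have weight $\mu$, and let $f'$ be arbitrary.*

1. *If $\deg\mu<0$, then $\Psi_\infty(ff')=0$.*
2. *If $\deg\mu>0$, then $\Psi_\infty(f'f)=0$.*
3. *If $\deg\mu=0$, then $\Psi_\infty(ff')=q^{2(\rho,\mu)}\Psi_\infty(f'\phi(f))$.*

**Proof.** Let $T$ and $T'$ carry $f$ and $f'$. Split the module on every edge into its homogeneous parts, which are $U_h(\mathfrak l)$-submodules.

By (A.1), a crossing coupon is a sum of $U_h(\mathfrak l)$-linear terms indexed by $d\ge0$. The $d$-th term raises the degree of the overstrand by $d$ and lowers that of the understrand by $d$. The term with $d=0$ is the crossing of $\mathfrak l$. All coupons belonging to $T$ alone conserve the total degree.

Suppose $T$ lies above $T'$. In each term, the total degree at the ends of $T$ is then the sum of the numbers $d$ at the crossings with $T'$. If $T$ lies below $T'$, it is minus that sum. This proves 1 and 2.

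If $\deg\mu=0$, only the terms in which every such $d$ is zero contribute. Therefore

$$
\Psi_\infty(ff')=\Psi^{\mathfrak l}_0(\operatorname{res}f\cdot\operatorname{res}f'),
$$

and the same holds for $f'\phi(f)$. Proposition 2.3, and Proposition 2.2 applied to $\mathfrak l$, now give statement 3 with $\rho_{\mathfrak l}$ in place of $\rho$.

Finally, $\rho-\rho_{\mathfrak l}$ is orthogonal to the roots of $\mathfrak l$. The same conservation argument shows that both sides vanish unless $(\rho-\rho_{\mathfrak l},\mu)=0$. So $\rho_{\mathfrak l}$ may be replaced by $\rho$. ∎

**Proposition 2.5.** *One has $\Psi_\infty(\ell_\nu)=q^{-4g(\rho-\rho_{\mathfrak l},\nu)}\,J^{\mathfrak l}_\nu(K)$.*

**Proof.** The arc $\ell$ has no crossings on $\Sigma$. By (A.2), the duality maps of $\mathfrak g$ and $\mathfrak l$ differ only through the element $\zeta=q^{2(\rho-\rho_{\mathfrak l})}$, which is central in $U_h(\mathfrak l)$. A maximum traversed to the right contributes $\zeta$, and a minimum traversed to the right contributes $\zeta^{-1}$.

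Suppose there are $n_+$ such maxima and $n_-$ such minima. The arc starts downwards and ends upwards, so its total turning relative to $u$ is $\pi(2n_--2n_+-1)$.

The surface lies to the right of $\ell$. By the Poincaré–Hopf theorem, the turning is $-\pi+4\pi g$. Thus $n_--n_+=2g$, and $\operatorname{res}\ell$ is the same arc for $\mathfrak l$, with $\zeta^{-2g}$ inserted.

In the box, this arc is a zero-framed copy of the long knot $K$. The vector $w$ generates the irreducible $U_h(\mathfrak l)$-module of highest weight $\nu$, and the formula follows. ∎

## 3. The large color limit for fibered knots

Put $D(x)=\prod_d\Delta(x^d)$, where $d$ runs over the distinct positive degrees of roots. Define

$$
\mathcal R=\mathbb C[x,D^{-1}],\qquad
\mathcal R_e=\{\,p/D^e:\ p\in\mathbb C[x],\ \deg p\le e\deg D\,\}.
$$

Then $\mathcal R_e\subset\mathcal R_{e+1}$ and $\mathcal R_e\mathcal R_{e'}\subset\mathcal R_{e+e'}$. By (2.1), no element of $\mathcal R$ has a pole at $0$ or $1$.

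**Theorem 3.1.** *For every $f\in\mathcal A$, the sequence $\Psi_{k\omega}(f)/\Psi_{k\omega}(1)$ is regular, with $r_j\in\mathcal R_{j(j+1)}$, and*

$$
\operatorname{Lim}\frac{\Psi_{k\omega}(f)}{\Psi_{k\omega}(1)}=\Psi_\infty(f).
$$

**Proof.** We show that all these forms satisfy one system of relations over $\mathcal R$, and that this system reduces $f$ to a scalar. The proof occupies the next three subsections.

### 3.1. The common relations

Extend the forms to $\mathcal R\otimes_{\mathbb C}\mathcal A$ by putting $x=q^{-2k}$ in $\Psi_{k\omega}$, and $x=0$ in $\Psi_\infty$. For $f$ of weight $\mu$, let $d=|\deg\mu|$ and

$$
(\alpha,\beta)=\begin{cases}(1,x^d),&\deg\mu\le0,\\ (x^d,1),&\deg\mu>0,\end{cases}
$$

and set

$$
E(f,f')=\alpha\,ff'-\beta\,q^{2(\rho,\mu)}f'\phi(f).
$$

Let $\mathcal N$ be the $\mathcal R$-span of these elements. It is stable under multiplication by $h$. By Proposition 2.2, every $\Psi_{k\omega}$ vanishes on $\mathcal N$. By Proposition 2.4, so does $\Psi_\infty$.

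### 3.2. Order of vanishing

Let $\Psi$ be any one of these forms. We claim that

$$
\Psi(\mathcal I^p)\subset h^{\lceil p/2\rceil}\,\mathbb C[[h]].\tag{3.1}
$$

By Proposition 2.1, products of stated arcs span $\mathcal A$ over $\mathbb C[h]$ modulo any power of $h$. It is therefore enough to consider a product of stated arcs in which $p$ of the factors $\gamma^W_{ij}$ have been replaced by $\gamma^W_{ij}-\delta_{ij}$.

Draw a planar diagram of the product of the arcs. For $\Psi_{k\omega}$ include $K$, and for $\Psi_\infty$ draw the restricted graph. The value is computed by inserting $R$-matrices and pivotal elements, or their inverses, and multiplying along the strands. In the case of $\Psi_\infty$, insertions for both $\mathfrak g$ and $\mathfrak l$ occur. Every insertion has the form $1+\varepsilon$ with $\varepsilon\equiv0\pmod h$, and involves at most two strands.

Expand in the $\varepsilon$'s. An arc touched by no $\varepsilon$ contributes $\delta_{ij}$. The terms that leave a given arc untouched therefore add up to $\delta_{ij}$ times the value of the diagram with that arc deleted. After the $p$ subtractions, only terms touching all $p$ chosen arcs remain. Each of them contains at least $\lceil p/2\rceil$ factors $\varepsilon$, which proves (3.1).

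Now put

$$
F^N=\sum_{j\ge0}h^j\,\mathcal I^{N-2j}.
$$

Then (3.1) gives $\Psi(F^{2m+1})\subset h^{m+1}\mathbb C[[h]]$.

### 3.3. Reduction to a scalar

Let $p\ge1$ and $f'\in\mathcal I^{p-1}$, and take one of the families $y_1,\dots,y_{2g}$ in (2.3). Use (2.2) to commute $f'$ past $\phi(y_s)$. Then use (2.3) and the congruence $q\equiv1\pmod h$. This gives

$$
E(y_s,f')\in\sum_t(\alpha\,\delta_{ts}-\beta M_{ts})\,y_tf'+\beta\,\big(\mathcal I^{p+1}+h\mathcal I^{p-2}\big).
$$

By (2.1), the matrix $\alpha-\beta M$ has determinant $\Delta(x^d)$. This is $\pm1$ when $d=0$, and it divides $D$ otherwise. So the matrix is invertible over $\mathcal R$, and Cramer's rule shows that $\beta(\alpha-\beta M)^{-1}$ has entries in $\mathcal R_1$.

The elements $y_tf'$, taken over all the families, span $\mathcal I^p$ modulo $\mathcal I^{p+1}+h\mathcal I^{p-1}$. Solving for them gives

$$
\mathcal I^p\subset\mathcal N+\mathcal R_1\big(\mathcal I^{p+1}+h\mathcal I^{p-2}\big)\qquad(p\ge1).\tag{3.2}
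$$

Apply (3.2) to a summand $h^j\mathcal I^p$ of $F^N$, where $p=N-2j\ge1$. The first term in the bracket gives an element of $F^{N+1}$. The second gives an element of $h^{j+1}\mathcal I^{p-2}$, which is the next summand of $F^N$.

After at most $\lceil N/2\rceil$ steps we reach $h^{\lceil N/2\rceil}\mathcal A$. For odd $N$ this lies in $F^{N+1}$. For even $N$ it lies in $\mathbb Ch^{N/2}+F^{N+1}$, by (2.2). Hence

$$
F^N\subset\mathcal N+\mathcal R_{\lceil N/2\rceil}\big(\mathbb Ch^{N/2}+F^{N+1}\big),\tag{3.3}
$$

where the term $\mathbb Ch^{N/2}$ is omitted for odd $N$.

Start from $f\in F^0=\mathcal A$ and apply (3.3) successively. Since $\sum_{N\le2j}\lceil N/2\rceil=j(j+1)$, we obtain functions $r_j\in\mathcal R_{j(j+1)}$ such that

$$
f-\sum_{j\le m}r_j(x)\,h^j\ \in\ \mathcal N+\mathcal R\,F^{2m+1}\qquad\text{for all }m.
$$

These functions do not depend on $k$. Apply the forms, use sects. 3.1 and 3.2, and let $m$ tend to infinity. We find

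$$
\Psi_{k\omega}(f)=\Psi_{k\omega}(1)\sum_jh^jr_j(q^{-2k}),\qquad
\Psi_\infty(f)=\sum_jh^jr_j(0).
$$

This proves Theorem 3.1. ∎

### 3.4. Knot invariants

Take $f=\ell_\nu$ in Theorem 3.1. Equation (2.4) and Proposition 2.5 give the general relation.

**Theorem 3.2.** *Let $K$ be a fibered knot of genus $g$, and let $\nu$ be a dominant integral weight of $\mathfrak g$. The sequence $J^{\mathfrak g}_{k\omega+\nu}(K)/J^{\mathfrak g}_{k\omega}(K)$ is regular, with $r_j\in\mathcal R_{j(j+1)}$, and*

$$
J^{\mathfrak l}_\nu(K)=q^{4g(\rho-\rho_{\mathfrak l},\nu)}\ \operatorname{Lim}\ \frac{J^{\mathfrak g}_{k\omega+\nu}(K)}{J^{\mathfrak g}_{k\omega}(K)}.\tag{3.4}
$$

Every integral weight that is dominant for $\mathfrak l$ becomes dominant for $\mathfrak g$ after adding a multiple of $\omega$. This does not change its zero-framed $\mathfrak l$-invariant. Hence (3.4) gives all the invariants of $\mathfrak l$. For example, the $E_8$ invariants of a fibered knot determine its $E_7$, $E_6$, $so(14)$ and $sl(8)$ invariants.

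The normalization can be checked independently. The Melvin–Morton–Rozansky theorem [7] gives $r_0=1$ and

$$
r_1(x)=2\sum_{\alpha>0}(\nu,\alpha)\Big(\frac{y\Delta'(y)}{\Delta(y)}-g\Big)\Big|_{y=x^{\deg\alpha}}.
$$

The roots of $\mathfrak l$ contribute zero, because $\Delta'(1)=g\Delta(1)$. The other roots give $r_1(0)=-4g(\rho-\rho_{\mathfrak l},\nu)$, as (3.4) requires.

## 4. Relation between the HOMFLY and Kauffman polynomials for fibered knots

Take $\mathfrak g=so(2n+1)$ and $\omega=\epsilon_1+\dots+\epsilon_n$, with $(\epsilon_i,\epsilon_j)=\delta_{ij}$. The positive roots orthogonal to $\omega$ are the $\epsilon_i-\epsilon_j$ with $i<j$, so $\mathfrak l=gl(n)$. The remaining positive roots are the $\epsilon_i$, of degree one, and the $\epsilon_i+\epsilon_j$, of degree two. Therefore

$$
2(\rho-\rho_{\mathfrak l})=\sum_i\epsilon_i+\sum_{i<j}(\epsilon_i+\epsilon_j)=n\,\omega.
$$

The weight $k\omega+\nu$ is the partition $(k^n)+\nu$, and $(\omega,\nu)=|\nu|$. Substituting (A.3) into (3.4) gives the main result.

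**Theorem 4.1.** *Formula (1.3) holds for every fibered knot, every $n\ge1$, and every partition $\nu$ with at most $n$ rows. The denominator of $r_j$ divides $\big(\Delta(x)\Delta(x^2)\big)^{j(j+1)}$.*

For the ordinary HOMFLY polynomial, the formula reads

$$
P(K;a=q^n,\,z=q-q^{-1})=q^{2gn}\operatorname{Lim}\ \frac{Y_{(k+1,k,\dots,k)}(K;q^{2n},q)}{Y_{(k,k,\dots,k)}(K;q^{2n},q)},
$$

where both partitions have $n$ rows.

**Corollary 4.2.** *Two fibered knots with the same colored Kauffman polynomials have the same genus and the same colored HOMFLY polynomials. Their corresponding satellites also have the same HOMFLY polynomials.*

**Proof.** For $n=1$ the left side of (1.3) is $1$. With $\nu=(1)$, the limit is therefore $q^{-2g}$, which determines $g$.

Formula (1.3) then determines $P_\nu(K;q^n,q)$ for all large $n$, and hence determines $P_\nu(K;a,q)$. It gives the invariants of $K$ in every irreducible representation of every $sl(n)$. By the cabling formula, these determine the HOMFLY polynomial of each satellite at every $a=q^n$. ∎

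For a fixed genus and a fixed order, finitely many colors are enough.

**Corollary 4.3.** *Fix $g$, $n$, $\nu$ and $j$, and put $N=j+12gj(j+1)$. Among fibered knots of genus $g$, the series $P_\nu(K;q^n,q)$ modulo $h^{j+1}$ is determined by*

$$
Y_{(k^n)}(K;q^{2n},q)\quad\text{and}\quad Y_{(k^n)+\nu}(K;q^{2n},q)\pmod{h^{N+1}},\qquad0\le k\le N.
$$

**Proof.** By the observation following (1.2), these data determine the Taylor coefficients $r_{im}$ with $i+m\le N$. Since $\deg D\le6g$, each $r_i$ with $i\le j$ has numerator and denominator of degree at most $6gj(j+1)$. Such a rational function is determined by its Taylor coefficients at $x=1$ through order $12gj(j+1)$. So $r_0,\dots,r_j$ are determined, and (1.3) applies. ∎

Theorem 3.1 also explains how Jaeger's expansion enters. Take $\mathfrak g=so(2n)$ with $n\geq 3$, and $\omega=\epsilon_1+\dots+\epsilon_n$. The vector representation restricts to the sum of the fundamental representation of $gl(n)$ and its dual.

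Let $L$ be a link drawn on the fiber and colored by the vector representation. Choosing one of the two summands on each edge amounts to orienting that edge. Thus $\operatorname{res}L$ is a sum over oriented states of Jaeger's type [13], with rotation numbers measured by the vector field $u$. Theorem 3.1 identifies its HOMFLY evaluation with the limit of the Kauffman expectation value of $L$ in the presence of $K$. The relation between the two polynomials of $K$ comes from the simplest such line, the boundary of the fiber.

## 5. Conclusions and prospects

Once colors are allowed, the Kauffman invariants determine the HOMFLY invariants for all fibered knots. The genus of the fiber enters the formula explicitly. The reason is general: $gl(n)$ is a Levi subalgebra of the orthogonal algebras, and Theorem 3.2 recovers the invariants of any Levi subalgebra.

Two limitations should be stated. First, the limit in (1.3) is taken order by order in $h$, after the dependence on $k$ has been summed into rational functions. Nothing is asserted about convergence at a fixed complex value of $q$.

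Second, the proof uses the fibration in an essential way, both in the cyclic identity (2.5) and in the choice of the vector field $u$. For a knot that is not fibered, one expects the complement of the Seifert surface to contribute to the limit. We have not been able to remove this contribution. Whether the colored Kauffman polynomials determine the HOMFLY polynomial of every knot remains open.

## Appendix. Group-theoretical conventions

We use the Drinfeld–Jimbo algebra $U_h(\mathfrak g)$ over $\mathbb C[[h]]$ and its finite rank free modules [17]. The invariant form is scaled so that $(\omega,\alpha)$ is an integer for every root $\alpha$. The half sums of the positive roots of $\mathfrak g$ and $\mathfrak l$ are $\rho$ and $\rho_{\mathfrak l}$. The element $q^\mu$ acts on weight $\mu'$ by $q^{(\mu,\mu')}$.

The braiding is $c=\tau\circ R$, where $\tau$ is the flip and

$$
R=q^{\Omega}\sum_{\beta\in Q_+}R_\beta,\qquad R_0=1,\qquad R_\beta\in U^+_\beta\otimes U^-_{-\beta}.\tag{A.1}
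$$

Here $Q_+$ is the positive root cone, and $q^\Omega$ acts on weights $\mu,\mu'$ by $q^{(\mu,\mu')}$. The inverse of $R$ has the same triangular form. In $c_{V,W}$ and in $c^{-1}_{V,W}$ the strand $V$ passes over, so the raising operators always act on the overstrand.

The maps $\mathrm{ev}:W^*\otimes W\to\mathbb C[[h]]$ and $\mathrm{coev}:\mathbb C[[h]]\to W\otimes W^*$ are the canonical ones. The extrema traversed to the right are given by

$$
\widetilde{\mathrm{ev}}(w\otimes\eta)=\eta(q^{2\rho}w),\qquad
\widetilde{\mathrm{coev}}(1)=\sum_iw_i^*\otimes q^{-2\rho}w_i.\tag{A.2}
$$

The Hopf subalgebra $U_h(\mathfrak l)$ is generated by the Cartan subalgebra and the simple root generators of degree zero. Its $R$-matrix is the part of (A.1) with $\deg\beta=0$. Its duality maps are given by (A.2) with $\rho_{\mathfrak l}$ in place of $\rho$.

Ribbon graphs are evaluated by the Reshetikhin–Turaev functor [18]. The invariant $J^{\mathfrak g}_\lambda(K)$ is the scalar by which the zero-framed long knot acts on $V_\lambda$. For partitions with at most $n$ rows, and with $(\epsilon_i,\epsilon_j)=\delta_{ij}$, the colored polynomials specialize as follows [19]:

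$$
P_\nu(K;q^n,q)=J^{gl(n)}_\nu(K),\qquad
Y_\lambda(K;q^{2n},q)=J^{so(2n+1)}_\lambda(K).\tag{A.3}
$$

For a single box these are the polynomials in (1.1), with $z=q-q^{-1}$.

## References

[1] E. Witten, Comm. Math. Phys. **121** (1989) 351.

[2] J.M.F. Labastida and E. Pérez, *A relation between the Kauffman and the HOMFLY polynomials for torus knots*, arXiv:q-alg/9507031.

[3] A. Petrou and S. Hikami, *A relation between the HOMFLY-PT and Kauffman polynomials via characters*, arXiv:2603.03628.

[4] W.B.R. Lickorish and K.C. Millett, Math. Magazine **61** (1988) 3.

[5] L. Rudolph, Math. Proc. Camb. Phil. Soc. **107** (1990) 319; H.R. Morton and N.D.A. Ryder, ibid. **149** (2010) 105.

[6] M. Mariño, *String theory and the Kauffman polynomial*, arXiv:0904.1088.

[7] D. Bar-Natan and S. Garoufalidis, Invent. Math. **125** (1996) 103; L. Rozansky, Adv. Math. **134** (1998) 1; S. Garoufalidis and A. Kricker, Geom. Topol. **8** (2004) 115.

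[8] D. López-Neumann and R. van der Veen, Adv. Math. **480** (2025) 110494.

[9] P. Orland, L. San Martín Suárez, T. Saunders-A'Court and J. Svoboda, *Quantum invariants and fiberedness*, arXiv:2512.23700.

[10] S. Park, *Flow loops and quantum groups*, arXiv:2605.21382; see also *Knot holders for braided open books*, arXiv:2612.44418.

[11] D. Ben-Zvi, A. Brochier and D. Jordan, J. Topol. **11** (2018) 874; S. Gunningham, D. Jordan and P. Safronov, Invent. Math. **232** (2023) 301.

[12] D. Arnaudon, E. Buffenoir, E. Ragoucy and Ph. Roche, Lett. Math. Phys. **44** (1998) 201.

[13] L.H. Kauffman, *Knots and Physics*, World Scientific, 1991.

[14] V.G. Turaev, Ann. Sci. École Norm. Sup. **24** (1991) 635.

[15] J.R. Gómez García, *HOMFLY parabolic restriction, defect skein theory and the Turaev coproduct*, arXiv:2601.03196.

[16] T. Ekholm, P. Longhi, S. Park and V. Shende, *Skein traces from curve counting*, arXiv:2510.19041.

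[17] V. Chari and A. Pressley, *A Guide to Quantum Groups*, Cambridge University Press, 1994.

[18] N.Yu. Reshetikhin and V.G. Turaev, Comm. Math. Phys. **127** (1990) 1.

[19] H. Wenzl, Comm. Math. Phys. **133** (1990) 383; A.K. Aiston and H.R. Morton, J. Knot Theory Ramifications **7** (1998) 463; A. Beliakova and C. Blanchet, Math. Ann. **321** (2001) 347.
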